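\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of the rhombic dodecahedral conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Cesaroni and Novaga: a parallelohedron in $\R^3$ with inradius $r$ has surface area at least $12\sqrt2\,r^2$, and only the regular rhombic dodecahedron attains this value. The proof rests on two trace estimates for one $3\times3$ matrix.
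\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

A convex polytope in $\R^3$ is called a parallelohedron if space can be tiled by translated copies of it. The tiling can always be chosen face-to-face~\cite{Venkov,McMullen}, and Fedorov sorted these polytopes into five combinatorial types. One type is that of the truncated octahedron, and the other four are called non-truncated.

This note concerns the least surface area of a parallelohedron with given inradius. Bezdek's Rhombic Dodecahedral Conjecture, recorded in~\cite[Conjecture~2]{Langi}, names the minimizer. It was recently proved by Cesaroni and Novaga~\cite{CN}.

Let $\Area(P)$, $\Vol(P)$ and $r(P)$ denote the surface area, volume and inradius of a convex body $P$, and let $\Ball$ be the closed unit ball about the origin. We give a new proof of the full statement.

\begin{theorem}[Main result]\label{thm:main}
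For every parallelohedron $P\subset\R^3$,
\[
 \Area(P)\ge12\sqrt2\,r(P)^2,
\]
and the two sides agree exactly when $P$ is a regular rhombic dodecahedron.
\end{theorem}

Bezdek~\cite{Bezdek} had settled the case of zonotopes with four generators. At fixed volume the minimizer is instead the regular truncated octahedron, by Hales and Song~\cite{HS} and by Cesaroni and Novaga~\cite{CNvol}. Both works, extending a result of Jo\'os and L\'angi~\cite{JL}, also obtain for the non-truncated types the sharp bound
\begin{equation}\label{eq:fcc}
 \Area(P)\ge3\cdot2^{5/6}\Vol(P)^{2/3}.
\end{equation}
In dimension four, Novaga and Song~\cite{NS} showed that the regular $24$-cell solves both problems.

The proof of Theorem~\ref{thm:main} in~\cite{CN} has three parts. The non-truncated types follow from \eqref{eq:fcc} and Gauss's theorem on lattice packings. A descent, which uses the Hornich--Hlawka inequality, then leaves only truncated octahedra with six of their seven facet pairs tangent to the inball. For these, a sextic polynomial in six variables is expanded and estimated degree by degree.

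We keep the reduction to six contacts, which is due to~\cite{CN}, shorten its proof, and replace the other two parts. To $P$ we attach a $3\times3$ matrix $T$ with $|\det T|=16/\Vol(P)$, and we apply the AM--GM inequality to its singular values and to their squares. The first application settles the non-truncated types. The two together settle the six-contact case, where the matrix identity \eqref{eq:identity} takes the place of the sextic. Neither \eqref{eq:fcc}, nor Gauss's theorem, nor the Hornich--Hlawka inequality is needed. Besides linear algebra and basic convexity, we quote only Fedorov's description of parallelohedra and the formula for the area of a zonotope.

Some of the tools have been used for related problems. The cofactor identity \eqref{eq:balance} appears in~\cite[Section~4]{HS} and~\cite[Section~3]{NS}. Bounding an area by a trace is an idea going back to Petty~\cite{Petty}. It is applied to other matrices in~\cite{HS,NS}, and \cite{NS} also contains the eigenvector argument that we use for the equality case. The passage from fixed volume to fixed inradius through the pyramid formula is made in~\cite[Corollary~1.3]{NS}.

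\smallskip
\noindent{\bf Plan of the paper.}
Section~\ref{sec:representation} sets up coordinates adapted to the rhombic dodecahedron. Section~\ref{sec:boundary} proves the first trace estimate and treats the non-truncated types. Section~\ref{sec:descent} carries out the reduction to six contacts. Section~\ref{sec:contacts} contains two algebraic lemmas, from which Section~\ref{sec:deficit} obtains the second trace estimate and the six-contact case. The pieces are assembled in Section~\ref{sec:mainproof}.

\smallskip
\noindent{\bf AI statement.}
This note was written by an AI system. No step relies on a machine computation.

\section{Graphical representation in cubic coordinates}\label{sec:representation}

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. All vectors are regarded as columns. Put
\[
\begin{aligned}
 r_1&=\tfrac12(1,1,1),& r_2&=\tfrac12(1,-1,-1),& r_5&=e_1,\\
 r_3&=\tfrac12(-1,-1,1),& r_4&=\tfrac12(-1,1,-1),& r_6&=e_2.
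\end{aligned}
\]
Up to sign, these are the edges of the tetrahedron $\Sigma$ with vertices $0$, $r_1$, $r_1+r_2$, $r_1+r_2+r_3$. The first four form a closed quadrilateral, and $r_5,r_6$ are its diagonals. For weights $\omega=(a,b,c,d,u,v)\in[0,\infty)^6$ define
\[
 Z_\omega:=\sum_{j=1}^6\omega_j[-r_j,r_j],\qquad
 A:=\sum_{j=1}^6\omega_j\,r_jr_j^T .
\]
Written out,
\begin{equation}\label{eq:A}
 A=\begin{pmatrix}s+u&m_3&m_2\\ m_3&s+v&m_1\\ m_2&m_1&s\end{pmatrix},\qquad
 s:=\frac{a+b+c+d}4,\qquad
 m:=\frac14\begin{pmatrix}a+b-c-d\\ a-b-c+d\\ a-b+c-d\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop:representation}
Each parallelohedron in $\R^3$ is a translate of $LZ_\omega$ for some $L\in GL(3,\R)$ and some $\omega\in[0,\infty)^6$.
\end{proposition}

\begin{proof}
By Fedorov's classification, in the form given in~\cite[Section~2.1]{Langi}, a parallelohedron is a translate of $\sum_{i<j}[0,\beta_{ij}\,n_i\times n_j]$, where $\beta_{ij}\ge0$ and $n_1,\dots,n_4$ span $\R^3$ and have sum zero. The six vectors $n_i\times n_j$ are parallel to the edges of a tetrahedron with outer normals $n_i$, and that tetrahedron is an affine image of $\Sigma$.
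\end{proof}

Pairs of the vectors $r_j$ span seven planes. The following table lists a normal $z_i$ to each plane and defines the polynomials $q_i(\omega)$ and $h_i(\omega)$.
\[
\begin{array}{c|c|c|c|c}
 i&z_i&r_j\perp z_i&q_i&h_i\\ \hline
 0&(0,0,2)&r_5,r_6&uv&a+b+c+d\\
 1&(0,1,-1)&r_1,r_2,r_5&ab+u(a+b)&c+d+v\\
 2&(0,1,1)&r_3,r_4,r_5&cd+u(c+d)&a+b+v\\
 3&(1,0,-1)&r_1,r_4,r_6&ad+v(a+d)&b+c+u\\
 4&(1,0,1)&r_2,r_3,r_6&bc+v(b+c)&a+d+u\\
 5&(1,-1,0)&r_1,r_3&ac&b+d+u+v\\
 6&(1,1,0)&r_2,r_4&bd&a+c+u+v
\end{array}
\]
Any two vectors $r_j,r_l$ listed in row $i$ satisfy $r_j\times r_l=\pm z_i/2$, and $q_i$ is the sum of the products $\omega_j\omega_l$ over these pairs. The vectors not listed in row $i$ satisfy $r_j\cdot z_i=\pm1$, so that
\begin{equation}\label{eq:h}
 h_i=\sum_j\omega_j|r_j\cdot z_i|=z_i^TAz_i.
\end{equation}

\begin{remark}\label{rem:relabel}
A permutation of the vertices of $\Sigma$ extends to an affine map whose linear part $R$ permutes the $r_j$ up to sign. Hence $LZ_\omega=(LR^{-1})Z_{\omega'}$, where $\omega'$ is a rearrangement of $\omega$. This \emph{relabelling} changes neither the body nor the family of bodies obtained by varying the weights. The indices $1,2,3,4$ correspond to the faces of $\Sigma$, and $0,5,6$ to its pairs of opposite edges. By relabelling we can therefore move any weight to the position of $v$, or permute $0,5,6$ at will. By rotating the quadrilateral we can also send any of $1,2,3,4$ to $1$ while fixing $0$.
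\end{remark}

Suppose that $P=LZ_\omega$ is three-dimensional. Then $A$ is positive definite, and we set
\[
 B:=A^{-1},\qquad k_i:=\frac{q_i}{4\det A},\qquad w_i:=|L^{-T}z_i|,\qquad N:=\sum_{i=0}^6k_iw_i .
\]
We also define a matrix $T$ and a number $t>0$ by
\[
 T:=L^{-T}B,\qquad |\det T|=(\sqrt2\,t)^3 .
\]

\begin{lemma}\label{lem:formulas}
With this notation,
\begin{gather}
 B=\sum_{i=0}^6k_i\,z_iz_i^T,\qquad \sum_{i=0}^6k_ih_i=3,\label{eq:balance}\\
 \Area(P)=4|\det L|\sum_{i=0}^6q_iw_i=\frac{4\sqrt2\,N}{t^3},\label{eq:area}\\
 P=\{x:\ |x\cdot L^{-T}z_i|\le h_i\ \text{ for }0\le i\le6\}.\label{eq:slabs}
\end{gather}
Every plane $x\cdot L^{-T}z_i=\pm h_i$ supports $P$, and $\Ball\subset P$ if and only if $w_i\le h_i$ for all $i$.
\end{lemma}

\begin{proof}
The Cauchy--Binet formula for the $2\times2$ minors of $A$ reads
\[
 \adj A=\sum_{j<l}\omega_j\omega_l\,(r_j\times r_l)(r_j\times r_l)^T=\frac14\sum_iq_i\,z_iz_i^T.
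\]
This is the first identity in \eqref{eq:balance}. The second follows on multiplying by $A$ and taking the trace.

A three-dimensional zonotope $\sum_j[-g_j,g_j]$ has area $8\sum_{j<l}|g_j\times g_l|$; see~\cite[Corollary~1]{JL}. Together with $Lx\times Ly=(\det L)L^{-T}(x\times y)$ this gives the first expression in \eqref{eq:area}. That expression equals $16|\det L|(\det A)N=16N/|\det T|$, which is the second.

By \eqref{eq:h}, the support function of $P$ takes the value $h_i$ at $\pm L^{-T}z_i$. Each facet of a zonotope is parallel to two independent generators, so these vectors include all the facet normals of $P$. The remaining claims follow.
\end{proof}

By \eqref{eq:area}, our task is to prove that $N\ge3t^3$ whenever $\Ball\subset P$. For orientation, cutting $P$ into pyramids over its facets and using \eqref{eq:balance} gives $\Vol(P)=4\sqrt2/t^3$, so $N$ is the ratio of area to volume.

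\section{A trace estimate and the non-truncated strata}\label{sec:boundary}

The advantage of our coordinates is that six of the seven normals $z_i$ have the same length.

\begin{lemma}\label{lem:trace}
If $P=LZ_\omega$ is three-dimensional, then
\begin{equation}\label{eq:trace}
 3t\le N+(\sqrt2-1)\,k_0w_0 .
\end{equation}
In case of equality, $L^{-T}=\sqrt2\,t\,OA$ for an orthogonal matrix $O$, and each $z_i$ with $k_i>0$ is an eigenvector of $A$.
\end{lemma}

\begin{proof}
Write $T=OS$ with $O$ orthogonal and $S$ symmetric positive definite. We apply AM--GM to the eigenvalues of $S=O^TL^{-T}B$, and then use \eqref{eq:balance} and Cauchy--Schwarz:
\[
 3\sqrt2\,t\le\tr S=\sum_ik_i\,(Oz_i)\cdot(L^{-T}z_i)\le\sum_ik_i|z_i|w_i .
\]
Since $|z_0|=2$ and $|z_i|=\sqrt2$ for $i\ge1$, this is \eqref{eq:trace}. Equality in the first step means $S=\sqrt2\,tI$, that is, $L^{-T}=\sqrt2\,t\,OA$. Equality in the last step then makes $Az_i$ parallel to $z_i$ whenever $k_i>0$.
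\end{proof}

\begin{proposition}\label{prop:boundary}
Suppose that $P=LZ_\omega$ contains $\Ball$ and that some weight vanishes. Then $\Area(P)\ge12\sqrt2$, and equality forces $P$ to be a regular rhombic dodecahedron.
\end{proposition}

\begin{proof}
Relabel so that $v=0$. Then $k_0=0$, and \eqref{eq:trace} and \eqref{eq:balance} give
\[
 3t\le N\le\sum_ik_ih_i=3 .
\]
Thus $t\le1$ and $N\ge3t\ge3t^3$, as required.

If $N=3t^3$, then \eqref{eq:trace} is an equality. By \eqref{eq:balance} the $z_i$ with $k_i>0$ span $\R^3$, so three of the vectors $z_1,\dots,z_6$ form a basis of eigenvectors of $A$. The only orthogonal pairs among these six vectors are $\{z_1,z_2\}$, $\{z_3,z_4\}$ and $\{z_5,z_6\}$. Hence one of the three eigenvectors is orthogonal to neither of the others. As $A$ is symmetric, the three eigenvalues coincide, and $A$ is scalar. Now \eqref{eq:A} gives $u=v=0$ and $a=b=c=d$, and $L$ is a similarity by Lemma~\ref{lem:trace}. So $P$ is similar to
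\begin{equation}\label{eq:RD}
 Z_{(1,1,1,1,0,0)}=\{x:\ |x_j\pm x_l|\le2\ \text{ for }j<l\},
\end{equation}
which is a regular rhombic dodecahedron.
\end{proof}

Incidentally, the inequality $N\ge3t$ is a restatement of \eqref{eq:fcc}, so Lemma~\ref{lem:trace} reproves that bound as well.

\section{Descent to six contacts}\label{sec:descent}

In this section $L$ is fixed, and with it the numbers $w_i$. Call $\omega\in[0,\infty)^6$ \emph{feasible} if $\Ball\subset LZ_\omega$. The feasible set is nonempty and closed, and the area is continuous on it. The area also tends to infinity with $|\omega|$, because $LZ_\omega$ contains the convex hull of $\Ball$ and the points $\pm\omega_jLr_j$. Hence some feasible $\omega$ has least area, and we call any such $\omega$ \emph{minimal}.

The two variations in the next proof are taken from~\cite[Lemma~4.2]{CN}, and the two quadratic identities from~\cite[Section~6]{CN}.

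\begin{proposition}\label{prop:descent}
Let $\omega$ be minimal, with all six weights positive. Then, after relabelling,
\begin{equation}\label{eq:six}
 w_i=h_i\qquad(1\le i\le6).
\end{equation}
\end{proposition}

\begin{proof}
Call an index $i$ \emph{slack} if $w_i<h_i$. Both $\sum_{i\in\{0,5,6\}}z_iz_i^T$ and $\sum_{i=1}^4z_iz_i^T$ equal $\diag(2,2,4)$. From this and from the table,
\begin{align*}
 w_0^2+w_5^2+w_6^2&=w_1^2+w_2^2+w_3^2+w_4^2,\\
 h_0^2+h_5^2+h_6^2&=h_1^2+h_2^2+h_3^2+h_4^2+4(ac+bd+uv).
\end{align*}
Since $h_i\ge w_i$ for all $i$, at least one of $0,5,6$ is slack.

Suppose that one of $1,2,3,4$ is slack too. After relabelling, $0$ and $1$ are slack. Replacing $\omega$ by $(a,b,c-\varepsilon,d-\varepsilon,u+\varepsilon,v)$ lowers $h_0$ and $h_1$ by $2\varepsilon$ and preserves the other $h_i$. For small $\varepsilon>0$, Lemma~\ref{lem:formulas} shows that the new body contains $\Ball$ and is a proper subset of the old one. Surface area is strictly monotone on convex bodies, so this contradicts minimality.

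Suppose next that two of $0,5,6$ are slack. After relabelling, they are $5$ and $6$. The direction $\eta=(1,-1,1,-1,0,0)$ affects only $h_5$ and $h_6$, so both $\omega\pm\varepsilon\eta$ are feasible for small $\varepsilon>0$. By \eqref{eq:area} the area is a fixed positive multiple of the quadratic form $F(\omega):=\sum_iq_i(\omega)w_i$, and
\[
 F(\eta)=w_5+w_6-(w_1+w_2+w_3+w_4).
\]
Now $z_5=z_3-z_1=z_4-z_2$ and $z_6=z_2+z_3=z_1+z_4$. By the strict triangle inequality, both $2w_5$ and $2w_6$ are less than $w_1+w_2+w_3+w_4$. Hence $F(\eta)<0$, and
\[
 F(\omega+\varepsilon\eta)+F(\omega-\varepsilon\eta)=2F(\omega)+2\varepsilon^2F(\eta)<2F(\omega),
\]
which again contradicts minimality.

So there is exactly one slack index, and it is one of $0,5,6$. We relabel it as $0$.
\end{proof}

\section{The six-contact configuration}\label{sec:contacts}

Throughout this section and the next, all six weights are positive and \eqref{eq:six} holds. The six contacts determine the matrix $Q:=L^{-1}L^{-T}$, which has a simple expression in the notation of \eqref{eq:A}.

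\begin{lemma}\label{lem:identity}
Let $\Delta=\diag(\Delta_1,\Delta_2,\Delta_3):=\diag(u^2-uv,\ v^2-uv,\ uv)$. Then
\begin{equation}\label{eq:identity}
 Q=2A^2-2mm^T-\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\{j,l,n\}=\{1,2,3\}$. The entries of $\Delta$ are chosen so that
\begin{equation}\label{eq:Delta}
 \Delta_j+\Delta_l=(A_{jj}-A_{ll})^2 .
\end{equation}
Take $z=e_j\pm e_l$ and put $y:=Az$, so that
\[
 y_j=A_{jj}\pm m_n,\qquad y_l=m_n\pm A_{ll},\qquad y_n=m_l\pm m_j .
\]
Up to sign, $z$ is one of $z_1,\dots,z_6$. Thus \eqref{eq:six} and \eqref{eq:h} give $z^TQz=(z^TAz)^2=(y_j\pm y_l)^2$, and
\[
 z^T(2A^2-Q)z=2|y|^2-(y_j\pm y_l)^2=(y_j\mp y_l)^2+2y_n^2=z^T\Delta z+2(m\cdot z)^2 .
\]
A quadratic form on $\R^3$ is determined by its values at the vectors $e_j\pm e_l$, so \eqref{eq:identity} follows.
\end{proof}

The matrix $\Delta$ is indefinite when $u\ne v$. The following inequality will let us bound its contribution all the same.

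\begin{lemma}\label{lem:diagonal}
The diagonal entries of $B=A^{-1}$ satisfy
\[
 B_{33}^2-(B_{11}-B_{22})^2\ge\frac{s-m\cdot Bm}{\det A}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:balance}, we have $B_{33}\ge(k_1+k_2)+(k_3+k_4)$ and $B_{11}-B_{22}=(k_3+k_4)-(k_1+k_2)$. So the left-hand side is at least
\[
 4(k_1+k_2)(k_3+k_4)=\frac{(q_1+q_2)(q_3+q_4)}{4(\det A)^2}.
\]
By Schur's formula, the right-hand side equals $\det\widehat A/(\det A)^2$, where
\[
 \widehat A:=\begin{pmatrix}A&m\\ m^T&s\end{pmatrix}=\sum_{j=1}^6\omega_j\,\hat r_j\hat r_j^T,\qquad
 \hat r_j:=\begin{cases}(r_j,\tfrac12),&j\le4,\\ (r_j,0),&j=5,6.\end{cases}
\]
It therefore suffices to show that $4\det\widehat A\le(q_1+q_2)(q_3+q_4)$.

The vectors $\hat r_1,\dots,\hat r_4$ form an orthonormal basis of $\R^4$. In this basis $\hat r_5=\frac12(1,1,-1,-1)$ and $\hat r_6=\frac12(1,-1,-1,1)$. With $E:=abc+abd+acd+bcd$, Cauchy--Binet and the table give
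\begin{align*}
 4\det\widehat A&=4abcd+(u+v)E+uv(a+c)(b+d),\\
 (q_1+q_2)(q_3+q_4)&=(ab+cd+uh_0)(ad+bc+vh_0).
\end{align*}
We compare the coefficients of $1,u,v,uv$, recalling that $h_0=a+b+c+d$:
\[
\begin{aligned}
 4abcd&\le(ab+cd)(ad+bc),\\
 E=ad(b+c)+bc(a+d)&\le h_0(ad+bc),\\
 E=ab(c+d)+cd(a+b)&\le h_0(ab+cd),\\
 (a+c)(b+d)&\le h_0^2 .
\end{aligned}
\]
The first line is AM--GM, and the others hold because the weights are positive.
\end{proof}

\section{The volume deficit inequality}\label{sec:deficit}

We measure the facet pair with index $0$ by
\[
 p:=k_0h_0=\frac{uvs}{\det A}.
\]
By \eqref{eq:balance}, the form $B-k_0z_0z_0^T$ is positive semidefinite. Its value at $Az_0$ is $h_0-k_0h_0^2$, so
\begin{equation}\label{eq:p}
 0<p\le1 .
\end{equation}
The second trace estimate says that this facet pair pushes the volume $4\sqrt2/t^3$ above $4\sqrt2$ by a definite amount.

\begin{proposition}\label{prop:deficit}
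If all weights are positive and \eqref{eq:six} holds, then
\begin{equation}\label{eq:deficit}
 p\le\tfrac{48}5\,(1-t^2).
\end{equation}
\end{proposition}

\begin{proof}
Apply AM--GM to the eigenvalues of $T^TT=BQB$ and insert \eqref{eq:identity}:
\begin{equation}\label{eq:trace2}
 6t^2\le\tr(BQB)=6-2|Bm|^2-\sum_{j,l}\Delta_jB_{jl}^2 .
\end{equation}
The terms with $j\ne l$ add up to $\sum_{j<l}(\Delta_j+\Delta_l)B_{jl}^2$, which is nonnegative by \eqref{eq:Delta}. For the terms with $j=l$ we use Lemma~\ref{lem:diagonal} and the bound $|m|\le\sqrt3\,s$, which follows from $|m_j|\le s$:
\begin{align*}
 \sum_j\Delta_jB_{jj}^2
 &=(uB_{11}-vB_{22})^2+uv\bigl(B_{33}^2-(B_{11}-B_{22})^2\bigr)\\
 &\ge\frac{uv\,(s-m\cdot Bm)}{\det A}\ge p\bigl(1-\sqrt3\,|Bm|\bigr).
\end{align*}
Substituting in \eqref{eq:trace2}, completing the square in $|Bm|$ and using \eqref{eq:p}, we find
\[
 6(1-t^2)\ge p+2|Bm|^2-\sqrt3\,p\,|Bm|\ge p-\tfrac38p^2\ge\tfrac58p .\qedhere
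\]
\end{proof}

\begin{corollary}\label{cor:six}
If all weights are positive and \eqref{eq:six} holds, then $\Area(LZ_\omega)>12\sqrt2$.
\end{corollary}

\begin{proof}
Suppose instead that $N\le3t^3$. By \eqref{eq:six} and \eqref{eq:balance},
\[
 N=3-p+k_0w_0>2,
\]
so $t^3>\frac23>(\frac67)^3$. Also $t<1$ by \eqref{eq:deficit}. The same formula for $N$, and then \eqref{eq:trace}, give
\begin{align*}
 p-k_0w_0&=3-N\ge3(1-t^3)\ge\tfrac92\,t(1-t^2),\\
 k_0w_0&\ge(\sqrt2+1)(3t-N)\ge3(\sqrt2+1)\,t(1-t^2).
\end{align*}
The last step of the first line is equivalent to $(1-t)^2(2+t)\ge0$. Adding the two lines and using $\frac67<t<1$, we obtain
\[
 p\ge\bigl(\tfrac{15}2+3\sqrt2\bigr)\,t(1-t^2)>10\,(1-t^2),
\]
which contradicts \eqref{eq:deficit}.
\end{proof}

\section{Proof of the main result}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling and Proposition~\ref{prop:representation}, we may take $r(P)=1$ and $P=LZ_\omega$. Some translate $x+\Ball$ lies in $P$. Since $P=-P$, so does $-x+\Ball$, and hence $\Ball\subset P$ by convexity. Thus $\omega$ is feasible.

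Let $\omega^*$ be minimal for the same $L$. If a weight of $\omega^*$ vanishes, then $\Area(LZ_{\omega^*})\ge12\sqrt2$ by Proposition~\ref{prop:boundary}. Otherwise $\Area(LZ_{\omega^*})>12\sqrt2$ by Proposition~\ref{prop:descent} and Corollary~\ref{cor:six}. In both cases
\[
 \Area(P)\ge\Area(LZ_{\omega^*})\ge12\sqrt2 .
\]

If $\Area(P)=12\sqrt2$, then $\omega$ is itself minimal, and we may choose $\omega^*=\omega$. The second case is then impossible, so a weight vanishes, and $P$ is a regular rhombic dodecahedron by Proposition~\ref{prop:boundary}. Conversely, the body \eqref{eq:RD} has inradius $\sqrt2$ and, by \eqref{eq:area}, area $24\sqrt2$, so it attains the bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bezdek}
K.~Bezdek, \emph{On rhombic dodecahedra}, Beitr\"age Algebra Geom. \textbf{41} (2000), no.~2.

\bibitem{CN}
A.~Cesaroni and M.~Novaga, \emph{The rhombic dodecahedral conjecture}, preprint (2026), arXiv:2610.13975.

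\bibitem{CNvol}
A.~Cesaroni and M.~Novaga, \emph{The truncated octahedron minimizes surface area among parallelohedra of equal volume}, preprint (2026), arXiv:2609.02384.

\bibitem{HS}
T.~Hales and L.~Song, \emph{The Truncated Octahedral Conjecture}, preprint (2026), arXiv:2609.00997.

\bibitem{JL}
A.~Jo\'os and Z.~L\'angi, \emph{Isoperimetric problems for zonotopes}, Mathematika \textbf{69} (2023), 508--534.

\bibitem{Langi}
Z.~L\'angi, \emph{An isoperimetric problem for three-dimensional parallelohedra}, Pacific J. Math. \textbf{316} (2022), 169--181.

\bibitem{McMullen}
P.~McMullen, \emph{Convex bodies which tile space by translation}, Mathematika \textbf{27} (1980), 113--121.

\bibitem{NS}
M.~Novaga and L.~Song, \emph{The isoperimetric problem for four-dimensional parallelohedra}, preprint (2026), arXiv:2610.01653.

\bibitem{Petty}
C.~M.~Petty, \emph{Surface area of a convex body under affine transformations}, Proc. Amer. Math. Soc. \textbf{12} (1961), 824--828.

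\bibitem{Venkov}
B.~A.~Venkov, \emph{On a class of Euclidean polyhedra}, Vestnik Leningrad. Univ. Ser. Mat. Fiz. Him. \textbf{9} (1954), 11--31.

\end{thebibliography}

\end{document}
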